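\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\nb}{\boldsymbol{\nabla}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ac}{\mathcal A}
\newcommand{\dd}{\mathsf d}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\sn}{\mathsf n}
\newcommand{\Weyl}{\boldsymbol{\pi}}
\DeclareMathOperator{\area}{area}
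\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\tdinv}{tdinv}
\DeclareMathOperator{\finv}{finv}
\DeclareMathOperator{\Nest}{Nest}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}

\title{A nonsymmetric shuffle theorem for nested paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonsymmetric shuffle theorem of Blasiak, Haiman, Morse, Pun and Seelinger evaluates $\nb^{-1}\sC_\alpha$ as a sum over flagged labeled Dyck paths. We extend it from one path to nested families of paths with arbitrary prescribed endpoints on the diagonal, for every positive rational slope and every increasing choice of flags. An explicit determinant takes the place of $\sC_\alpha$.

From this we deduce a nonsymmetric Loehr--Warrington theorem: a cancellation-free formula for $\nb^{-m}$ on a basis of each space $\Pc(r)$ of almost symmetric polynomials. The basis is a $t$-deformation of the monomial basis and contains the dominant monomials. We show that the undeformed monomials admit no such formula.
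\end{abstract}

\maketitle

\section{Introduction}

Two lattice path formulas describe the operator $\nabla$ on symmetric functions. The compositional shuffle theorem, conjectured in \cite{HMZ} and proved by Carlsson and Mellit \cite{CM,Mel}, writes $\nabla^mC_\alpha$ as a sum over single labeled Dyck paths with prescribed touchpoints. The formula conjectured by Loehr and Warrington \cite{LW} and proved in \cite{dens,KO1} writes $\nabla^ms_\lambda$ as a sum over nested families of paths. Because the Schur functions are a basis, the second formula gives every matrix coefficient of $\nabla^m$ without cancellation.

Blasiak, Haiman, Morse, Pun and Seelinger \cite{ns} lifted the first formula to the spaces
\[
\Pc(r)=\kk[x_1,\dots,x_r]\otimes\Lambda(x_{r+1},x_{r+2},\dots),\qquad \kk=\mathbb Q(q,t).
\]
Using the nonsymmetric plethysm $\Pi_r$ of \cite{flag}, they defined an operator $\nb$ on $\Pc(r)$ and polynomials $\sC_\alpha=(-t)^{|\alpha|-r}\Pi_r(x^\alpha)$. For $\alpha\in\ZZ_+^r$ they proved
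\begin{equation}\label{e:source}
\nb^{-1}\sC_\alpha=\sum q^{-\area}\,t^{-\dinv}\,x^{\mathrm{labels}},
\end{equation}
summed over labeled Dyck paths with touchpoints $\alpha$ whose $i$-th north step from the diagonal has label at most $i$. They proved a $(km,kn)$ version as well, and Qiu and Zhang \cite{QZ} extended \eqref{e:source} to decorated paths.

These results concern a single path, and the $\sC_\alpha$ span a proper subspace of $\Pc(r)$. Here we extend \eqref{e:source} to nested paths, and use the extension to compute $\nb^{-m}$ on all of $\Pc(r)$.

\subsection{Main theorems}

Put $X_i=x_1+\dots+x_i$ and $X_\infty=X=x_1+x_2+\cdots$. A \emph{flag} of length $r$ is a sequence $b$ with $1\le b_1<\dots<b_j<b_{j+1}=\dots=b_r=\infty$ for some $0\le j\le r$. Define a linear map $\pi^b$ on $\Pc(r)$ by
\[
\pi^b\big(h_{\eta_1}[X_1]\cdots h_{\eta_r}[X_r]\,g[X]\big)=h_{\eta_1}[X_{b_1}]\cdots h_{\eta_r}[X_{b_r}]\,g[X]\qquad(\eta\in\NN^r,\ g\in\Lambda).
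\]
It is the identity for the \emph{standard flag} $(1,\dots,r)$, and Weyl symmetrization for $(\infty,\dots,\infty)$.

A \emph{den} $\dd=(a,e)$ consists of integer \emph{sources} $a_1\le\dots\le a_r$ and \emph{sinks} $e_1<\dots<e_r$ with $a_i<e_i$. Set
\[
G_i(u)=\prod_{j\le i}\frac{1-tux_j}{1-ux_j}.
\]
Make a list of series by doing the following for $p=a_1,a_1+1,\dots,e_r$ in turn.
\begin{itemize}
\item Unless $p$ is a sink, append $u^pG_i(u)$, where $i$ is the number of sources less than $p$.
\item Then append $u^{p+1}x_iG_{i-1}(u)/(1-ux_i)$ for each $i$ with $a_i=p$, in increasing order.
\end{itemize}
The coefficients of $u^{a_1},\dots,u^{e_r}$ in these series form a square matrix. Let $D_\dd$ be its determinant, and put $\sC_\dd=\Pi_r(D_\dd)$.

For coprime $m,n\ge1$, let $\Nest^b_{m,n}(\dd)$ be the set of $b$-flagged nests in $\dd$. These are disjoint families of labeled paths that run from the points $a_i(m,n)$ to the points $e_j(m,n)$ and otherwise stay strictly above the diagonal. They are defined, with their statistics, in \S\ref{ss:nests}. Let $\sR_{m,n}$ be the operator on the algebraic side of the nonsymmetric $(km,kn)$-shuffle theorem, recalled in \S\ref{ss:input}.

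\begin{thm}\label{t:den}
For every den $\dd$ with $r$ sources, every flag $b$ of length $r$, and all coprime $m,n\ge1$,
\begin{equation}\label{e:den}
\pi^b\,\sR_{m,n}(D_\dd)=\sum_{\theta\in\Nest^b_{m,n}(\dd)}q^{-\area(\theta)}\,t^{-\dinv(\theta)}\,x^\theta .
\end{equation}
For $n=1$ the left side equals $\nb^{-m}\pi^b\,\sC_\dd$.
\end{thm}

If $a_{i+1}=e_i$ for all $i$, then $\sC_\dd=\sC_\alpha$ with $\alpha_i=e_i-a_i$, and a nest is one Dyck path cut at its touchpoints. With the standard flag, this case is \eqref{e:source} and its $(km,kn)$ version.

Our second theorem applies to every weak composition. Let $\pi_i$ be the Demazure operator and set $\sU_i=(1-t^{-1})(\pi_i-1)+t^{-1}s_i$. For $\beta\in\ZZ^r$, put $\Ac_\beta=x^\beta$ if $\beta$ is weakly decreasing, and $\Ac_{s_i\beta}=\sU_i\Ac_\beta$ if $\beta_i>\beta_{i+1}$. These are the Demazure $t$-atoms (see \cite{Alex}) with parameter $t^{-1}$. For $\eta\in\NN^r$ define
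\[
\sS_\eta=x^\delta\,\Ac_{\eta-\delta},\qquad\delta=(1,2,\dots,r).
\]
Thus $\sS_\eta=x^\eta$ whenever $\eta_{i+1}\le\eta_i+1$ for all $i$, and in particular for partitions.

Put $a_i=i-\eta_i$. Let $\Nest^b_m(\eta)$ be the set of $b$-flagged nests for $(m,1)$ with these sources, now in any order, and with sinks $1,\dots,r$, where empty paths are allowed. Let $c_i$ be the first label of the $i$-th path, or $0$ if that path is empty. Set
\begin{gather*}
\iota(\eta)=\sum_i\max(\eta_i-i,0),\qquad \varepsilon(\eta)=(-1)^{\#\{i<j\,:\,a_i>a_j\}},\\
\finv(\theta)=\#\{(i,j): a_i<a_j,\ c_i>b_j\}.
\end{gather*}

\begin{thm}\label{t:LW}
For every $\eta\in\NN^r$, every flag $b$ of length $r$, and every $m\ge1$,
\begin{equation}\label{e:LW}
\nb^{-m}\pi^b\,\sS_\eta=\varepsilon(\eta)\,(-t)^{-\iota(\eta)}\sum_{\theta\in\Nest^b_m(\eta)}q^{-\area(\theta)}\,t^{-\dinv(\theta)-\finv(\theta)}\,x^\theta .
\end{equation}
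The $\sS_\eta$ form a basis of $\kk[x_1,\dots,x_r]$. The elements $\pi^b\sS_{(\eta;\lambda)}$, for $\eta\in\NN^r$, $\lambda$ a partition and $b=(1,\dots,r,\infty,\dots,\infty)$, form a basis of $\Pc(r)$.
\end{thm}

For a partition $\lambda$ we have $\varepsilon(\lambda)=1$ and $\finv=0$. The standard flag then gives $\nb^{-m}x^\lambda$, and other flags give $\nb^{-m}$ of flagged Schur functions. The flag $(\infty,\dots,\infty)$ gives, after inverting $q$ and $t$, a nested path formula for $\nabla^ms_\lambda$. Remark~\ref{r:slopes} extends \eqref{e:LW} to other slopes.

\subsection{Positivity and earlier work}

Two natural strengthenings are false. First, $\sS_\eta$ cannot be replaced by $x^\eta$, since $\nb^{-1}x_3^3$ has terms of both signs (Example~\ref{ex:fail}). Second, monomial positivity cannot be upgraded to the atom positivity proposed in \cite[Conjecture 8.5.3]{ns}. Alexandersson \cite{Alex} computed a flagged LLT polynomial with a negative atom coefficient, and after inverting $t$ it is the right side of \eqref{e:source} for $\alpha=(1^{14})$.

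The single path theorems of \cite{ns} are inputs to our proof, and we do not reprove them. We also do not treat the decorated paths of \cite{QZ}.

The closest earlier argument is that of Kim and Oh \cite{KO2}, in the symmetric setting. They deduce the Loehr--Warrington formula from the compositional shuffle theorem through a Jacobi--Trudi identity. What we call the content of a nest is their skeleton, and Lemma~\ref{l:stat} is an analog of one of their lemmas. The words ``den'' and ``nest'' come from \cite{dens}, which proves the symmetric formula for all rational slopes. The dens there are defined differently, and ours prescribe every contact with the diagonal.

Sweeping by a line follows Mellit \cite{Mel}. The relation in Proposition~\ref{p:move} and the rules \eqref{e:R} are modeled on the first Heisenberg operator and the straightening rules of the $q$-wedge space of Kashiwara, Miwa and Stern \cite{KMS}. We prove them directly.

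\subsection{Organization}

Section~\ref{s:prelim} defines nests and states the results we use. Section~\ref{s:relation} proves a linear relation among nest generating functions. Section~\ref{s:det} shows that the determinants satisfy the same relation, and deduces Theorem~\ref{t:den}. Section~\ref{s:LW} proves Theorem~\ref{t:LW} and gives examples.

\section{Preliminaries}\label{s:prelim}

\subsection{Operators}

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$. Then $\pi_i=\partial_ix_i$ and $T_i=s_i+(1-t)x_i\partial_i$. We write $\Omega=\sum_{k\ge0}h_k$, and $\Weyl_r\colon\Pc(r)\to\Pc(r-1)$ for Weyl symmetrization in $x_r,x_{r+1},\dots$. By \cite[Theorem 4.2.1]{ns}, $\Pi_r$ is the linear automorphism of $\Pc(r)$ with
\begin{equation}\label{e:Pi}
\Pi_r\Big(\prod_{i=1}^rh_{\eta_i}[x_i+(1-t)X_{i-1}]\cdot g[(1-t)X]\Big)=\prod_{i=1}^rh_{\eta_i}[X_i]\cdot g[X].
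\end{equation}
The maps $\Pi_r$ and $\nb$ are compatible with the inclusions $\Pc(r)\subset\Pc(r+1)$.

\subsection{Nests}\label{ss:nests}

Fix coprime $m,n\ge1$. The \emph{level} of a point is $\ell(x,y)=my-nx$. Put $O_p=(pm,pn)$. Two lattice points have the same level exactly when they differ by a multiple of $(m,n)$.

A \emph{labeled path} is a path of north and east steps from some $O_p$ to some $O_{p'}$, $p<p'$, all of whose other lattice points have positive level. Each north step $\sN$ carries a label $w(\sN)\in\ZZ_+$, and labels increase strictly up each vertical run.

Let $P$ be a lattice point of positive level on the path. Let $i_0$ be the label of the step entering $P$, or $0$ for an east step. Let $i_1$ be the label of the step leaving $P$, or $\infty$ for an east step. The path \emph{occupies} the integers $i_0<i\le i_1$ at $P$.

\begin{defn}
A \emph{nest} in $(a,e)$ is a tuple $\theta=(\theta_1,\dots,\theta_r)$ of labeled paths such that:
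\begin{enumerate}
\item $\theta_i$ starts at $O_{a_i}$, and the paths end at $O_{e_1},\dots,O_{e_r}$ in some order;
\item no two paths occupy the same integer at the same point;
\item paths with the same source have different first labels.
\end{enumerate}
Let $c_i$ be the first label of $\theta_i$. The nest is \emph{$b$-flagged} if $c_i\le b_i$ for all $i$, and $c_j>b_i$ whenever $i<j$ and $a_i=a_j$.
\end{defn}

When empty paths are allowed, an empty $\theta_i$ ends at $O_{a_i}$, has $c_i=0$, and contributes nothing to the following statistics.

Let $x^\theta=\prod_\sN x_{w(\sN)}$, and let $\area(\theta)=\sum_\sN\lfloor\ell(\bt\sN)/n\rfloor$ be the sum of the areas of the paths. Order lattice points by level, breaking ties by increasing $x$-coordinate, and denote this order by $\preceq$. Steps of different paths count separately even if they coincide.
\begin{itemize}
\item $\pdinv(\theta)$ counts pairs of an east step $\sE$ and a north step $\sN$ such that $\sE$ ends weakly left of $\sN$, $\operatorname{end}\sE\preceq\tp\sN$, and $\bt\sN\preceq\operatorname{start}\sE$.
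\item $\tdinv'(\theta)$ counts pairs $(\sN,\sN')$ with $\bt\sN\prec\bt\sN'\preceq\tp\sN$ and $w(\sN)\ge w(\sN')$.
\end{itemize}
Let $\gamma_p=\#\{i:a_i\le p\}-\#\{j:e_j\le p\}$ be the number of paths passing over the segment $O_pO_{p+1}$. Put $\sn(\dd)=\sum_p\binom{\gamma_p}{2}$, and define
\[
\dinv(\theta)=\pdinv(\theta)-\tdinv'(\theta)+(m+n)\,\sn(\dd).
\]

For $\alpha\in\ZZ_+^r$, let $F^b_\alpha$ be the right side of \eqref{e:den} for a den with $a_{i+1}=e_i$ and $e_i-a_i=\alpha_i$. Its nests are word parking functions on Dyck paths $\pi$ with touchpoints $\alpha$. Our statistic is then $\dinv(\pi)-\operatorname{maxtdinv}(\pi)+\dinv(\pi,w)$ in the notation of \cite{ns}.

\subsection{The single path theorem}\label{ss:input}

For $f\in x_1\cdots x_r\kk[x_1,\dots,x_r]$ homogeneous of degree $k$, put
\[
\sR_{m,n}(f)=(-1)^{km+r}\,\Pi_r\,\mathsf P_r^{-1}\,\check w\Big(\rho^*_{m,n}\Big(\frac{f(y)}{y_1\cdots y_r}\,d_+^r\Big)\cdot1\Big).
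\]
Here $\rho^*_{m,n}$ and $\check w$ are Mellit's antilinear maps, and $\mathsf P_r$ is the plethystic identification, all as in \cite[\S\S3.2, 6.1, 8.4]{ns}. The map $\sR_{m,n}$ is $\kk$-linear. We use only the following facts from \cite{ns}.
\begin{enumerate}
\item[(B1)] $\nb$ is invertible and commutes with $\Weyl_r$ and with $\Pi_rT_i\Pi_r^{-1}$ for $i<r$ (Propositions 7.1.7 and 7.2.3, and \S8.1).
\item[(B2)] $\sR_{m,n}\big((-t)^{|\alpha|-r}x^\alpha\big)=F_\alpha^{(1,\dots,r)}$ (Theorem 6.2.1, Proposition 8.4.7 and Remark 5.6.2). Also $\sR_{m,1}(f)=\nb^{-m}\Pi_r(f)$ (Theorem 8.4.6).
\item[(B3)] If $b=(1,\dots,j,\infty,\dots,\infty)$, then $\pi^b=\Weyl_{j+1}\cdots\Weyl_r$, and this operator takes $F_\alpha^{(1,\dots,r)}$ to $F^b_\alpha$ (proof of Proposition 4.2.3, and Proposition 5.7.2(ii)).
\end{enumerate}

\begin{lemma}\label{l:flags}
For every flag $b$, we have $\pi^b\nb=\nb\pi^b$ and $\pi^bF_\alpha^{(1,\dots,r)}=F^b_\alpha$.
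\end{lemma}

\begin{proof}
Both claims hold for the flags in (B3). Any flag is reached from one of those by steps $b\to b'$ that raise an entry $b_l=i$ to $i+1$, where $i+1$ is not an entry of $b$. We have
\[
\pi_i\,h_p[X_i]=h_p[X_{i+1}],\qquad T_i\,h_p[x_i+(1-t)X_{i-1}]=h_p[x_{i+1}+(1-t)X_i].
\]
The factors belonging to the other entries of $b$ are symmetric in $x_i,x_{i+1}$. So \eqref{e:Pi} gives $\pi^{b'}=\pi_i\pi^b=\Pi_LT_i\Pi_L^{-1}\pi^b$ for large $L$. The first claim follows from (B1).

It remains to show that $\pi_iF^b_\alpha=F^{b'}_\alpha$. Fix the Dyck path, the set $K$ of steps labeled $i$ or $i+1$, and the other labels. The flag $b'$ imposes no condition on the labels in $K$. Their contribution to $F^{b'}_\alpha$ is thus a multiple of an LLT polynomial in $x_i,x_{i+1}$, which is symmetric \cite{LLT,HHL}.

The terms of $F^{b'}_\alpha-F^b_\alpha$ are those in which the $l$-th north step from the diagonal has label $i+1$. That step is the first element of $K$ in the order $\preceq$, and no step of $K$ has a larger label. So these terms give either $0$, or a multiple of $x_{i+1}$ times the LLT polynomial of the remaining steps of $K$. Since $\pi_i$ fixes symmetric polynomials and kills $x_{i+1}$ times a symmetric polynomial, the claim follows.
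\end{proof}

\section{A linear relation among nests}\label{s:relation}

\subsection{Content}

The \emph{content} $\nu$ of a nest records the number $\nu_{d,i}$ of north steps that start at level $d$ and have label $i$. Write $z^\nu=\prod z_{d,i}^{\nu_{d,i}}$. The content determines $x^\theta$ and $\area(\theta)$. Paths are conserved at each positive level. By downward induction on the level, the number of east steps at each level is therefore a linear function of $\nu$.

Let $H(P,i)$ be the number of paths that occupy both $i$ and $i+1$ at $P$. Then
\begin{multline}\label{e:H}
H(P,i)=\#\{\sE:\operatorname{end}\sE=P\}+\#\{\sN:\tp\sN=P,\ w(\sN)<i\}\\
-\#\{\sN:\bt\sN=P,\ w(\sN)\le i\}.
\end{multline}
Define
\[
M(\theta)=\sum_\sN\ \sum_{j\ge1}H\big(\tp\sN-j(m,n),\ w(\sN)\big).
\]

\begin{lemma}\label{l:stat}
There is a function $\kappa$ of the content, independent of the den, such that $\dinv(\theta)=M(\theta)+\sn(\dd)+\kappa(\nu)$.
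\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to a function of the content. Let $M_0$ count pairs $(\sE,\sN)$ with $\tp\sN=\operatorname{end}\sE+j(m,n)$ for some $j\ge0$.

\emph{Labels.} We have $H(\tp\sN,w(\sN))=0$ by disjointness, so we may include $j=0$ in $M$. Write $d,x,w$ for the starting level, abscissa and label of $\sN$, and use primes for $\sN'$. By \eqref{e:H},
\[
M=M_0+\#\{d'=d,\ x'\le x,\ w'<w\}-\#\{d'=d+m,\ x'\le x,\ w'\le w\},
\]
where the sets consist of pairs $(\sN,\sN')$. The pairs counted by $\tdinv'$ are of three kinds:
\begin{itemize}
\item those in the last set above;
\item those with $d<d'<d+m$ and $w\ge w'$, whose number depends only on $\nu$;
\item those with $d=d'$, $x<x'$ and $w\ge w'$.
\end{itemize}
The third kind and the first set together count each unordered pair of steps of equal level exactly once, because coinciding steps have different labels. Hence $M+\tdinv'\equiv M_0$.

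\emph{Paths.} For $\tau\in(\ZZ+\frac12)^2$, let $k(\tau)$ count pairs $(\sE,\sN)$ whose midpoints satisfy $\operatorname{mid}\sN=\operatorname{mid}\sE+\tau$. Let $U$ be the set of such vectors $\tau$ with positive abscissa and $|\ell(\tau)|<(m+n)/2$. By definition,
\[
\pdinv=M_0+\sum_{\tau\in U}k(\tau).
\]
The sum $\sum_U(k(\tau)+k(-\tau))$ counts all pairs whose open intervals of levels overlap, so it is $\equiv0$.

For the center $Q$ of a lattice square, let $\dep(Q)$ be the number of east steps above $Q$ in its column. For $\tau\in U$, the translate $\theta+\tau$ passes through centers of squares whose northwest corners have positive level. Along it, $\dep$ rises by one at each north step of $\theta$ that is crossed, and falls by one at each east step that is crossed. Therefore
\[
k(\tau)-k(-\tau)=\sum_j\dep(O_{e_j}+\tau)-\sum_i\dep(O_{a_i}+\tau).
\]
The points $O_p+\tau$, $\tau\in U$, are the centers of the squares cut by the diagonal beyond $O_p$. There are $m+n-1$ such squares between $O_{p'}$ and $O_{p'+1}$, each of depth $\gamma_{p'}$. Summing over $U$ gives
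\[
\sum_U\big(k(\tau)-k(-\tau)\big)=-(m+n-1)\sum_p\gamma_p^2 .
\]
Now $\sum\gamma_p^2=2\sn(\dd)+\sum\gamma_p$, and $n\sum\gamma_p$ is the number of north steps. Thus $\pdinv\equiv M_0-(m+n-1)\sn(\dd)$. Combining the two parts proves the lemma.
\end{proof}

By \eqref{e:H}, the sum of $H(P,i)$ over all $P$ of level $d$ is a linear function $H_\nu(d,i)$ of the content. Let $\Qc$ be the algebra of formal series in the $z_{d,i}$ with the twisted product
\[
z^\mu*z^\nu=t^{-\chi(\mu,\nu)}z^{\mu+\nu},\qquad\chi(\mu,\nu)=\sum_{d,i}H_\mu(d+m,i)\,\nu_{d,i}.
\]
It is associative because $\chi$ is bilinear.

A \emph{state} $\sigma$ consists of pairs $(a_1,c_1)<\dots<(a_r,c_r)$ in $\ZZ\times\ZZ_+$, ordered lexicographically, and sinks $e_1<\dots<e_r$. Put
\[
Z(\sigma)=\sum_\theta t^{-M(\theta)-\sn(a,e)}\,z^{\nu(\theta)},
\]
summed over nests in $(a,e)$ with first labels $c_i$. It vanishes unless $a_i<e_i$ for all $i$.

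For one path, with $e_1-a_1=k$ and first label $c$, write $Z(\sigma)=P^c_k$. If $e_1\le a_2$ and $\sigma'$ is $\sigma$ without its first source and sink, then
\begin{equation}\label{e:mult}
Z(\sigma)=P^{c_1}_{e_1-a_1}*Z(\sigma').
\end{equation}
Let $\ev$ be the linear map that sends $z^\nu$ to $q^{-\area(\nu)}t^{-\kappa(\nu)}\prod x_i^{\nu_{d,i}}$. By Lemma~\ref{l:stat}, $\ev Z(\sigma)$ is the sum of $q^{-\area}t^{-\dinv}x^\theta$ over the same nests.

\subsection{Moves}

Encode a state by the lexicographically ordered set
\[
\hat\sigma=\{(a_i,c_i)\}\cup\{(p,0):p\text{ is not a sink}\}.
\]
A \emph{move} replaces some $(p,c)\in\hat\sigma$ by $(p+1,c)\notin\hat\sigma$. It raises a source or lowers a sink by one. Let $j$ be the number of elements of $\hat\sigma$ strictly between $(p,c)$ and $(p+1,c)$. Let $j'$ be the number of these with first coordinate $p$.

\begin{prop}\label{p:move}
For every state $\sigma$,
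\begin{equation}\label{e:move}
\sum_{\text{moves }\sigma\to\sigma'}(-1)^{j}\,t^{-j'}\,Z(\sigma')=0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{A planar network.} It suffices to allow only labels and starting levels at most some bound $L$. Choose $\epsilon>0$ with $(2L+1)n\epsilon<\frac12$. Draw a north step from $(x,y)$ with label $i$ as the segment from $(x+2i\epsilon,y)$ to $(x+(2i+1)\epsilon,y+1)$. Call its bottom a \emph{fork} and its top a \emph{join}.

These segments and the horizontal lattice lines form a planar directed graph $\Gamma$, invariant under $P\mapsto P^+=P+(m,n)$. Vertices in different orbits have different levels. Nests become families of vertex-disjoint paths in $\Gamma$. The statistic $M$ counts pairs of joins in one orbit such that the left one is passed horizontally and the right one is entered from the south.

Let $\xi\ge\frac12$ not be the level of a vertex. A \emph{configuration} $\phi$ is a finite set of points of $\Gamma$ on the line $\ell=\xi$. Points on north steps have charge $+1$, and points on horizontal lines have charge $-1$. Let $Y_\xi(\phi)$ be the sum of $t^{-M}z^\nu$ over disjoint path families in $\ell\ge\xi$ from the positive to the negative points. Here $M$ and $\nu$ count only vertices above the line.

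A \emph{move at $P$} shifts a positive point from $P$ to a vacant $P^+$, or a negative point from $P^+$ to a vacant $P$. Give it the weight
\begin{equation}\label{e:weight}
(-1)^{\phi[P,P^+)}\,t^{\phi(-\infty,P]},
\end{equation}
where $\phi I$ is the total charge in the interval $I$ of the line. Let $V\phi$ be the weighted sum of the results of all moves. We claim that $Y_\xi\circ V=0$.

Above all the vertices, $Y_\xi$ vanishes on nonempty configurations, so the claim holds there. When the line crosses one orbit of vertices, $Y_{\rm below}=Y_{\rm above}\circ S$ for the transfer map $S$ given below. Only finitely many of the configurations that arise contribute, since the leftmost point must be positive and the rightmost negative. It therefore suffices to check $SV=VS$.

\emph{The local check.} Record the points next to a vertex by their signs, from left to right. The map $S$ acts at each vertex of the orbit as follows:
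\[
\begin{array}{lllll}
\text{fork:}&\varnothing\mapsto\varnothing+z\,({-}{+}),&({-})\mapsto({-});\\[2pt]
\text{join:}&\varnothing\mapsto\varnothing,&({-})\mapsto({-}),&({+})\mapsto0,&({+}{-})\mapsto t^{-h}\varnothing .
\end{array}
\]
Here $z$ is the variable of the north step, and $h$ is the number of joins of the orbit, further left, that carry $({-})$. Since $S$ preserves the charge at each vertex, it commutes with moves on edges away from the orbit.

Consider the moves between two consecutive vertices $v,v^+$ of the orbit. In each case below, the other vertices and edges contribute the same factor to all the terms compared, and we omit it.

At forks, two initial pairs allow a move.
\begin{itemize}
\item From $(\varnothing,-)$, both orders give $(-,\varnothing)+z\,(-,{-}{+})$. Indeed, the moves $(\varnothing,-)\to(-,\varnothing)$ and $({-}{+},-)\to(-,{-}{+})$ both have weight $1$.
\item From $(\varnothing,\varnothing)$, no move is possible before $S$. After $S$, the moves $({-}{+},\varnothing)\to(-,+)$ and $(\varnothing,{-}{+})\to(-,+)$ have weights $-1$ and $1$, and cancel.
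\end{itemize}
At joins, three initial pairs give nonzero terms.
\begin{itemize}
\item From $(\varnothing,-)$, both orders give $(-,\varnothing)$.
\item From $({+}{-},-)$, applying $S$ first gives $(\varnothing,-)$ and then $(-,\varnothing)$. Moving first gives $t\,(-,{+}{-})$, which $S$ sends to $(-,\varnothing)$.
\item The pair $(+,-)$ is killed by $S$. Moving first gives $t\,({+}{-},\varnothing)-t\,(\varnothing,{+}{-})$, which $S$ also kills.
\end{itemize}
This proves the claim.

\emph{Conclusion.} Take $\xi=\frac12$. A state $\sigma$ gives a configuration with positive points on the first steps $(a_i,c_i)$ and negative points on the lines $y=ne_j$. Their order along the line is the lexicographic one. Up to the factor $\prod z_{0,c_i}$, the value of $Y_{1/2}$ on this configuration is $t^{\sn(a,e)}Z(\sigma)$.

The move at $(p,c)$ has weight $(-1)^jt^{\gamma_p-j'}$ by \eqref{e:weight}. It lowers $\gamma_p$ by one, and hence lowers $\sn$ by $\gamma_p-1$. So $Y_{1/2}\circ V=0$ gives \eqref{e:move}.
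\end{proof}

\section{The nonsymmetric shuffle theorem for nests}\label{s:det}

\subsection{Words and determinants}

For $c\in\ZZ_+^r$, define a linear map $\langle\,\cdot\,\rangle_c\colon x_1\cdots x_r\kk[x_1,\dots,x_r]\to\Qc$ by
\[
\big\langle(-t)^{|\alpha|-r}x^\alpha\big\rangle_c=P^{c_1}_{\alpha_1}*\dots*P^{c_r}_{\alpha_r}.
\]
By (B2), Lemma~\ref{l:flags} and \eqref{e:mult},
\begin{equation}\label{e:input}
\pi^b\,\sR_{m,n}(f)=\ev\sum_{c_1\le b_1,\dots,c_r\le b_r}\langle f\rangle_c .
\end{equation}

Fix an interval $[p_0,p_1]$. A \emph{word} is a sequence of $p_1-p_0+1$ symbols $B^c_p$ with $c\ge0$ and $p\ge p_0$. We write $A_p$ for $B^0_p$, and call the other symbols \emph{source symbols}. To a symbol preceded by exactly $i$ source symbols, assign the row
\[
A_p\mapsto u^pG_i(u),\qquad B^c_p\mapsto\frac{u^{p+1}x_{i+1}G_i(u)}{1-ux_{i+1}}\quad(c\ge1).
\]
Let $\det\omega$ be the determinant of the coefficients of $u^{p_0},\dots,u^{p_1}$ in the rows of the word $\omega$. Put $[\omega]=\langle\det\omega\rangle_c$, where $c$ lists the superscripts of the source symbols in order. Extend $[\,\cdot\,]$ linearly. An equation between subwords will mean that it holds inside $[\,\cdot\,]$, whatever the surrounding symbols are.

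Multiplication by $u$ is nilpotent on series modulo $u^{p_1+1}$, so it has trace zero. Hence
\begin{equation}\label{e:der}
\sum_k\,[\,\omega\text{ with its $k$-th subscript raised by }1\,]=0 .
\end{equation}

For $c\ge1$ and $l\ge1$ we have
\begin{equation}\label{e:AB}
B^c_pA_p=-A_pB^c_p,\qquad A_{p+1}\cdots A_{p+l}\,B^c_p=(-t)^{-l}\,B^c_p\,A_{p+1}\cdots A_{p+l}.
\end{equation}
To see this, write the row of $B^c_p$ as $xR$, with $x=x_{i+1}$. The row of $A_{p+k}$ is $u^{k-1}(1-ux)R$ if it stands before $B_p^c$, and $u^{k-1}(1-tux)R$ if it stands after. For $k=0$ these differ by a multiple of $R$, which gives the first rule. For the second, use the basis $R,uR,\dots,u^lR$. Omitting the factor $x$ from the row $xR$, the two groups of rows have determinants $x^l$ and $(-tx)^l$.

For a state $\sigma$, take $[p_0,p_1]$ large. Let $\omega(\sigma)$ list in order the symbols $B^c_p$ with $(p,c)\in\hat\sigma$ and $p\in[p_0,p_1]$. Put $W(\sigma)=[\omega(\sigma)]$. Enlarging the interval does not change the determinant. For a den we thus have $\det\omega(\sigma)=D_{(a,e)}$.

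The function $W$ shares three properties with $Z$.
\begin{itemize}
\item It vanishes if some $a_i\ge e_i$, because too few rows are nonzero in the columns up to $e_i$.
\item For one source, $W(\sigma)=P^c_k$. Indeed, moving the source symbol to the end by \eqref{e:AB} makes the matrix triangular and gives $D=(-t)^{k-1}x_1^k$.
\item It satisfies \eqref{e:mult} when $e_1\le a_2$. The matrix is then block triangular, and multiplying all rows of the second block by $G_1$ does not change its determinant.
\end{itemize}
In particular, $D_\dd=(-t)^{|\alpha|-r}x^\alpha$ when $a_{i+1}=e_i$ for all $i$.

We will prove the rules
\begin{equation}\label{e:R}
B^c_pB^{c'}_p=-B^{c'}_pB^c_p\quad(\text{all }c,c'),\qquad B^c_{p+1}B^{c'}_p=-t^{-1}B^{c'}_pB^c_{p+1}\quad(c<c').
\end{equation}
When one of the superscripts is $0$, they are already known from \eqref{e:AB}.

Raise one subscript in $\omega(\sigma)$ and restore the order using \eqref{e:R}. The result is $(-1)^jt^{-j'}W(\sigma')$ if this is a move $\sigma\to\sigma'$, and $0$ otherwise. Thus \eqref{e:der} and \eqref{e:R} imply that $W$ satisfies \eqref{e:move}. If no raised source symbol meets another source symbol in this process, only \eqref{e:AB} is needed.

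\begin{lemma}\label{l:reduce}
\textup{(i)} $Z(\sigma)=W(\sigma)$ for all states with $r=2$ and $a_1<a_2$.

\textup{(ii)} If \eqref{e:R} holds, then $Z(\sigma)=W(\sigma)$ for all states.
\end{lemma}

\begin{proof}
Use induction on $r$, the case $r\le1$ being known. Fix $k=\sum(e_i-a_i)$. Both sides vanish if $e_1-a_1>k$, so we may use downward induction on $e_1-a_1$. Within that, use induction on $e_1-a_2$. If $e_1\le a_2$, apply \eqref{e:mult}.

Otherwise, apply \eqref{e:move} to $Z-W$ at the state obtained from $\sigma$ by lowering $a_1$ by one. Raising the first source gives back $\sigma$, with a nonzero coefficient. Lowering the first sink gives a state with the same $e_1-a_1$ and smaller $e_1-a_2$. Every other move gives a state with larger $e_1-a_1$. Hence $Z(\sigma)=W(\sigma)$.

In case (i), all the states that occur have $a_1<a_2$, and the two source symbols never meet. So the argument needs only \eqref{e:AB}.
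\end{proof}

\subsection{Exchanging two sources}

Let $\sT$ be the invertible operator on $\kk[x,y]$ that commutes with multiplication by symmetric polynomials and satisfies $\sT1=t^{-1}$ and $\sT y=x$. Then $\sT(y-tx)=-(y-tx)$.

Consider two adjacent source symbols with variables $(x,y)=(x_{i+1},x_{i+2})$. Put $R=u^{p+1}G_i/((1-ux)(1-uy))$. With subscript $p$, the first row is $x(1-uy)R$ and the second is $y(1-tux)R$. The exterior products of the two rows are therefore
\begin{align*}
B_pB_p&:\quad xy\,(y-tx)\,R\wedge uR,\\
B_pB_{p+1}&:\quad xy\,(R\wedge uR-tx\,R\wedge u^2R+txy\,uR\wedge u^2R),\\
B_{p+1}B_p&:\quad xy\,(-R\wedge uR+y\,R\wedge u^2R-txy\,uR\wedge u^2R).
\end{align*}
The series $R$ and all the other rows are symmetric in $x,y$. So in any word,
\begin{equation}\label{e:T}
\begin{gathered}
\det(\cdots B_pB_p\cdots)=(y-tx)\cdot(\text{symmetric in }x,y),\\
\sT\det(\cdots B_{p+1}B_p\cdots)=-t^{-1}\det(\cdots B_pB_{p+1}\cdots).
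\end{gathered}
\end{equation}

\begin{lemma}\label{l:exchange}
Let $(x,y)=(x_1,x_2)$ and $f,g\in xy\,\kk[x,y]$, with $g$ symmetric. Then
\[
\langle f\rangle_{cc'}=\langle\sT f\rangle_{c'c}\quad(1\le c<c'),\qquad\langle(y-tx)g\rangle_{cc}=0 .
\]
Consequently \eqref{e:R} holds.
\end{lemma}

\begin{proof}
\emph{Step 1.} Take a state with sources $(-1,c)$, $(0,c')$, for any $c,c'\ge1$ and any sinks $e$. Compare \eqref{e:der} with \eqref{e:move}. By Lemma~\ref{l:reduce}(i), all terms agree except possibly the one that raises the first source. So that term agrees as well.

Let $\sigma$ have sources $(0,c)$, $(0,c')$ and sinks $e$. We conclude that $\langle D_{(0,0),e}\rangle_{cc'}$ equals $Z(\sigma)$ if $c<c'$, equals $-Z(\sigma)$ if $c>c'$, and is $0$ if $c=c'$. Hence $Z=W$ for two equal sources. Since $\sT D_{(0,0),e}=-D_{(0,0),e}$, both identities hold for the polynomial $D_{(0,0),e}$.

\emph{Step 2.} Make the same comparison at the state with sources $(0,c)$, $(0,c')$, where $c<c'$. Again only the term that raises the first source is in question. It gives
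\[
[\cdots B^c_1B^{c'}_0\cdots]=-t^{-1}[\cdots B^{c'}_0B^c_1\cdots],
\]
where the dots are the symbols $A_p$ for non-sinks $p\le0$ on the left and $p\ge1$ on the right. By \eqref{e:T} and \eqref{e:AB}, the first identity holds whenever $\sT f=D_{(0,1),e}$.

\emph{Step 3.} It remains to see that these polynomials span. Let $a_2\in\{0,1\}$ and $a_2<e_1<e_2$. Make the source symbols adjacent and divide all rows by $G_2$. The row of $A_0$ is the only one with a constant term, and the rows of the later $A_p$ become $u^p$. So $\pm D_{(0,a_2),e}$ is the minor in columns $e_1,e_2$ of the two rows
\[
\frac{xu(1-uy)}{(1-tux)(1-tuy)}=\frac{x(tx-y)}{t(x-y)}\cdot\frac{u}{1-tux}+\frac{\zeta u}{1-tuy},\qquad\frac{yu^{a_2+1}}{1-tuy},
\]
where $\zeta$ does not depend on $u$. The term with $\zeta$ drops out of the minor. Up to a sign and a power of $t$, we get
\[
D_{(0,a_2),e}=y^{-a_2}(y-tx)\,\frac{x^{e_1}y^{e_2}-x^{e_2}y^{e_1}}{y-x}.
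\]
For $a_2=0$ these span the polynomials $(y-tx)g$, which proves the second identity. For $a_2=1$ they span the polynomials $x(y-tx)g$. Together they span $xy(y-tx)\kk[x,y]$. Finally, $D_{(0,1),(1,k+1)}$ is a nonzero multiple of $xy^k$, and these monomials span a complement in $xy\,\kk[x,y]$. This proves the first identity.

The map $\langle\,\cdot\,\rangle_c$ is defined by a product, so both identities apply to any two adjacent variables. With \eqref{e:T} they give \eqref{e:R}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:den}}

By Lemmas~\ref{l:reduce} and~\ref{l:exchange},
\begin{equation}\label{e:key}
Z(\sigma)=[\omega(\sigma)]\qquad\text{for every state }\sigma .
\end{equation}
Put $B^{\le j}_p=\sum_{1\le c\le j}B^c_p$. By \eqref{e:input}, the left side of \eqref{e:den} is $\ev[\omega]$, where $\omega$ is the word of the den with $B^{\le b_i}_{a_i}$ as its $i$-th source symbol.

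By \eqref{e:R}, $B^{\le j}_pB^{\le j}_p=0$. So whenever $a_{i-1}=a_i$, we may replace $B^{\le b_i}_{a_i}$ by $B^{\le b_i}_{a_i}-B^{\le b_{i-1}}_{a_i}$, working from right to left. Expanding now gives the sum of the words $\omega(\sigma)$ over exactly those first labels that satisfy the flag condition. Apply \eqref{e:key} and $\ev$ to obtain \eqref{e:den}.

The last assertion of the theorem follows from (B2) and Lemma~\ref{l:flags}.\qed

\section{The nonsymmetric Loehr--Warrington theorem}\label{s:LW}

In this section $n=1$. Put $E^j_p=A_p+B^{\le j}_p$.

\subsection{A determinant for the image of a monomial}

\begin{prop}\label{p:kernel}
Let $\eta\in\NN^r$ and $a_i=i-\eta_i$, and let $b$ be a flag. On the interval $[p_0,r]$, with $p_0\le\min(0,a_1,\dots,a_r)$,
\[
\nb^{-m}\pi^bx^\eta=\ev\big[A_{p_0}\cdots A_0\,E^{b_1}_{a_1}\cdots E^{b_r}_{a_r}\big].
\]
\end{prop}

\begin{proof}
Expand $E^{b_1}_0\cdots E^{b_r}_0$ into sequences of symbols. For each sequence, multiply its $r$ rows, using the variable $u_i$ in the $i$-th row, and apply $\langle\,\cdot\,\rangle_c$. Let $K^b(u_1,\dots,u_r)$ be the sum of the results. We claim that
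\begin{equation}\label{e:kernel}
\nb^{-m}\prod_{i=1}^r\Omega[u_iX_{b_i}]=\ev K^b(u_1,\dots,u_r).
\end{equation}
Setting $u_i=0$ deletes $b_i$ on both sides. By induction on $r$, the difference $\Delta$ of the two sides is divisible by $u_1\cdots u_r$.

For $\alpha\in\ZZ_+^r$, let $\Theta_\alpha$ multiply a series by $\prod_{i<j}(1-u_j/u_i)/(1-tu_j/u_i)$, expanded in the ratios $u_j/u_i$, and take the coefficient of $u^\alpha$. If $\varphi$ is a power series and $k\ge1$, the coefficient of $u^k$ in $\varphi(1/u)$ is $0$. Its coefficient in $\varphi(1/u)/(1-ux)$ and in $\varphi(1/u)\,ux/(1-ux)$ is $x^k\varphi(x)$.

Apply this to $u_1,u_2,\dots$ in turn. Each substitution $1/u_i\mapsto x_i$ cancels the factor $(1-tu_jx_i)/(1-u_jx_i)$ in all later rows. Hence sequences containing $A_0$ contribute nothing, and $\Theta_\alpha K^b=\sum_{c\le b}\langle x^\alpha\rangle_c$. By \eqref{e:Pi},
\[
\prod_i\Omega[u_iX_{b_i}]=\pi^b\,\Pi_r\prod_i\frac{G_{i-1}(u_i)}{1-u_ix_i},
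\]
and the same computation shows that $\Theta_\alpha$ takes this to $\pi^b\Pi_r(x^\alpha)$.

So $\Theta_\alpha\Delta=0$, by \eqref{e:input}, (B2) and Lemma~\ref{l:flags}. But $\Theta_\alpha\Delta$ is the coefficient of $u^\alpha$ in $\Delta$, plus a combination of coefficients of lexicographically larger monomials of the same degree. Thus $\Delta=0$, which proves \eqref{e:kernel}.

The same extraction with $t=0$, which is valid for all $\eta\in\NN^r$, gives $x^\eta=\det(h_{j-a_i}[X_i])$. Hence $\pi^bx^\eta=\det(h_{j-a_i}[X_{b_i}])$. Take the corresponding alternating sum of coefficients in \eqref{e:kernel}. On the right we get the stated word, since the rows of $A_{p_0},\dots,A_0$ are $u^{p_0},\dots,u^0$.
\end{proof}

\subsection{Permuting the flags}

Let $\mathbf b$ be any rearrangement of a flag. Define a linear map $\Phi_{\mathbf b}$ on Laurent polynomials by
\[
\Phi_{\mathbf b}(x_1^{-a_1}\cdots x_r^{-a_r})=\sum_{0\le c_i\le\mathbf b_i}t^{-\#\{i<j\,:\,c_i>\mathbf b_j\}}\big[A_{p_0}\cdots A_0\,B^{c_1}_{a_1}\cdots B^{c_r}_{a_r}\big],
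\]
with $p_0$ sufficiently negative. For a flag $b$ in increasing order, the powers of $t$ are trivial. Proposition~\ref{p:kernel} then says
\begin{equation}\label{e:Phi}
\nb^{-m}\pi^bf=\ev\Phi_b(x^{-\delta}f)\qquad\text{for }f\in\kk[x_1,\dots,x_r].
\end{equation}

\begin{lemma}\label{l:hecke}
Suppose $\mathbf b_i\le\mathbf b_{i+1}$, and let $\mathbf b'$ be obtained by exchanging these entries. Then $\Phi_{\mathbf b'}(g)=-\Phi_{\mathbf b}(\sU_ig)$.
\end{lemma}

\begin{proof}
Let $\zeta_c=t^{-\#\{j>i+1\,:\,c>\mathbf b_j\}}$, and put
\[
I_p=\sum_{0\le c\le\mathbf b_i}\zeta_cB^c_p,\qquad J_p=\sum_{\mathbf b_i<c\le\mathbf b_{i+1}}\zeta_cB^c_p .
\]
The factors in positions $i,i+1$ are $I_p(I_{p'}+J_{p'})$ for $\mathbf b$, and $(I_p+t^{-1}J_p)I_{p'}$ for $\mathbf b'$. The other factors are the same for both.

Write $(x,y)=(x_i,x_{i+1})$, so that the subscripts $(p,p')$ correspond to $x^{-p}y^{-p'}$. By \eqref{e:der}, an equation between two-symbol subwords remains true when it is multiplied by $x^{-1}+y^{-1}$. Indeed, raising any other subscript only changes the surrounding symbols.

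From \eqref{e:R} we have $I_pI_p=0$, $J_pI_p=-I_pJ_p$ and $I_{p+1}J_p=-t^{-1}J_pI_{p+1}$. Multiplying the first equation by $x^{-1}+y^{-1}$ gives $I_{p+1}I_p=-I_pI_{p+1}$. Therefore
\[
(I_p+t^{-1}J_p)I_p=-t^{-1}I_p(I_p+J_p),\qquad(I_p+t^{-1}J_p)I_{p+1}=-I_{p+1}(I_p+J_p).
\]
Since $\sU_i1=t^{-1}$ and $\sU_iy^{-1}=x^{-1}$, these are the cases $(xy)^{-p}$ and $(xy)^{-p}y^{-1}$ of the lemma. Those elements generate all Laurent polynomials in $x,y$ under multiplication by $x^{-1}+y^{-1}$, and this multiplication commutes with $\sU_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:LW}}

\emph{The bases.} Applied to a monomial, $\sU_i$ produces monomials whose exponents of $x_i,x_{i+1}$ lie between the original two. By induction, every monomial of $\Ac_\beta$ has $i$-th exponent at least $\min(\beta_1,\dots,\beta_i)$. For $\beta=\eta-\delta$ this minimum is at least $-i$, so $\sS_\eta$ is a polynomial.

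At $t=1$, $\sS_\eta$ becomes $x^\eta$ and $\pi^b\sS_{(\eta;\lambda)}$ becomes $x^\eta s_\lambda(x_{r+1},x_{r+2},\dots)$. These are bases, and each graded piece is finite dimensional. This proves the last two assertions.

\emph{Sorting the sources.} Sort the indices by $(a_i,i)$. Let $a^*$ and $b^*$ be the resulting rearrangements of $a$ and $b$. Undo the sorting by adjacent exchanges, each of which removes one inversion. At each exchange, Lemma~\ref{l:hecke} applies and $\sU_i$ takes one $t$-atom to the next. Since $\eta-\delta=-a$, equation \eqref{e:Phi} gives
\[
\nb^{-m}\pi^b\sS_\eta=\ev\Phi_b(\Ac_{-a})=\varepsilon(\eta)\,\ev\Phi_{b^*}(x^{-a^*}).
\]

\emph{Sorting the word.} Now $\Phi_{b^*}(x^{-a^*})$ is given by $A_{p_0}\cdots A_0$ followed by $r$ factors with weakly increasing subscripts. Its powers of $t$ are the weights $t^{-\finv}$.

Among factors with the same subscript, the flags increase, and a given superscript has the same weight in each factor where it occurs. As in the proof of Theorem~\ref{t:den}, we may subtract from each such factor the preceding one. This imposes the condition $c_j>b_i$ for $i<j$ and $a_i=a_j$.

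Treat the factors with subscript $p\le0$ from left to right. The term $A_p$, if present, contributes nothing, since it repeats a row. By \eqref{e:AB}, the rest of the factor moves to the left of $A_{p+1}\cdots A_0$ at the cost of $(-t)^p$. The total cost is $(-t)^{-\iota(\eta)}$.

Expand the result. Each term is the word $\omega(\sigma)$ of a state. Choosing $A_p$ from a factor with $p\ge1$ deletes that source and the sink $p$, which is the same as choosing an empty path. Applying \eqref{e:key} and $\ev$ gives \eqref{e:LW}.\qed

\begin{remark}\label{r:slopes}
The triangularity in the proof of Proposition~\ref{p:kernel} shows that the polynomials $\pi^b\sC_\alpha$, with $\alpha$ strict and all $b_i$ finite, form a basis of $\kk[x_1,x_2,\dots]$. So for any coprime $m,n$, there is a unique linear map on this ring that sends $\pi^b\Pi_r(x^\alpha)$ to $\pi^b\sR_{m,n}(x^\alpha)$. This section uses no other property of $\nb^{-m}$. Hence, for finite flags, \eqref{e:LW} holds for every slope, with this map in place of $\nb^{-m}$.
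\end{remark}

\subsection{Examples}

We take $m=n=1$ and the standard flag.

\begin{example}
For $a=(-1,0)$ and $e=(1,2)$, we find $D_\dd=t^2x_1^3x_2-tx_1^2x_2^2$ and
\[
\sC_\dd=\sC_{(3,1)}-t^{-1}\sC_{(2,2)}=-t\,x_1^2x_2^2 .
\]
The inner path is $\sN\sE$, with a label $c\le2$. The outer path has labels $1,i,j$. It is either $\sN\sN\sN\sE\sE\sE$ with $1<i<j$, or $\sN\sN\sE\sN\sE\sE$ with $1<i$ and $j\le c$. Writing $[\![\,\cdot\,]\!]$ for the indicator of a condition, both theorems give
\[
\nb^{-1}(x_1^2x_2^2)=-t^{-1}\sum_{c\le2\le i}t^{-[\![c=2]\!]-[\![c<i]\!]}\,x_1x_cx_i\Big(q^{-3}\sum_{j>i}x_j+q^{-2}\sum_{j\le c}x_j\Big).
\]
\end{example}

\begin{example}\label{ex:fail}
We have $\sS_{012}=x_2x_3^2$ and $\sS_{003}=x_3^3+(1-t^{-1})x_2x_3^2$. For $\eta=(0,1,2)$ there is exactly one nest, and
\[
\nb^{-1}\sS_{012}=q^{-1}t^{-1}x_2x_3^2 .
\]
For $\eta=(0,0,3)$, consider a nest of area $1$ with no label $1$. It consists of an empty path, a path $\sN\sE$ with label $2$, and a path $\sN\sN\sE\sE$ with two distinct labels. So $q^{-1}x_2x_3^2$ does not occur in $\nb^{-1}\sS_{003}$.

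The coefficient of $q^{-1}x_2x_3^2$ in $\nb^{-1}x_3^3$ is therefore $t^{-2}-t^{-1}$. Thus no formula with a single overall sign can hold for all monomials.
\end{example}

\end{document}
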